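\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Exceptional Lie Algebras and Fields of Invariants]{Exceptional Lie Algebras, Fields of Invariants, and Cubic Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

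\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra and let $G=\Aut\g$ be its full automorphism group. Two general elements generate $\g$, so that $G$ acts generically freely on $\g\oplus\g$. This paper concerns the rationality problem for the field
$$Z(\g)=\C(\g\oplus\g)^G,$$
which is the field of definition of the generic twisted form of $\g$. For symplectic and orthogonal Lie algebras other than $\mathfrak{so}_8$, it is stably isomorphic to the center of a generic algebra with involution, a field studied by Saltman \cite{SalInv}. The corresponding problem for $PGL_n$ is Procesi's problem on the center of the generic division algebra. Here we treat the exceptional types. We solve the problem for $G_2$ and $F_4$. For $E_6$, which is the main case, we solve it locally at every prime.

To say what this means, we recall a definition of Merkurjev \cite{MerVersal}. Let $X$ be a complex variety with function field $Z$, and let $p$ be a prime. The field $Z$ is \textsl{$p$-retract rational} if there is a finite extension $Z'/Z$ of degree prime to $p$ such that the morphism $\Spec Z'\to X$ factors through an open subset of an affine space over $\C$. If one can take $Z'=Z$, this is Saltman's notion of retract rationality \cite{SalRetract}.

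\begin{main}\label{mainrat}
\leavevmode
\begin{enumerate}
\item[\rm (i)] The field $Z(\e_6)$ is $p$-retract rational for every prime $p$.
\item[\rm (ii)] The fields $Z(\g_2)$ and $Z(\mathfrak f_4)$ are purely transcendental over $\C$.
\end{enumerate}
\end{main}

The closest earlier result is Bogomolov's theorem \cite{BogStable} on the stable rationality of quotients by the simply connected groups of types $G_2$, $F_4$, $E_6$ and $E_7$. Part (ii) removes the word ``stable'' for the two fields in question. Part (i) lies outside the scope of that theorem. The simply connected group of type $E_6$ is accessible through its $27$-dimensional representation, on which $G$ does not act. For a twisted form of $\e_6$, this representation is replaced by a central simple algebra of degree $27$. For quotients by connected groups which are not simply connected, there are results on unramified cohomology in degree two \cite{BogBrauer} and in degree three \cite{MerThree}. To our knowledge, no vanishing theorem in all degrees was known for $Z(\e_6)$.

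Part (i) has the following consequence:

\begin{main}\label{mainchow}
Let $Y$ be a smooth projective variety with function field $Z(\e_6)$. Then $\deg\colon CH_0(Y_F)\to\Z$ is an isomorphism for every field $F\supseteq\C$. In particular, $H^i_{\rm nr}(Z(\e_6)/\C,\mathbb Q/\Z)=0$ for all $i>0$.
\end{main}

We do not prove that $Z(\e_6)$ is retract rational or stably rational. Theorem~\ref{mainchow} shows that neither property can be disproved by means of zero-cycles or unramified cohomology.

We deduce Theorem~\ref{mainrat}(i) from a lifting theorem. A field is called \textsl{$p$-special} if its absolute Galois group is a pro-$p$ group.

\begin{main}\label{mainlift}
Let $R$ be a local $\C$-algebra whose residue field $K$ is $p$-special for some prime $p$. Then every form of $\e_6$ over $K$ is the reduction of a form of $\e_6$ over $R$.
\end{main}

The ring $R$ is not assumed to be henselian. The essential case is $p=3$, where the theorem comes down to a statement about central simple algebras:

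\begin{main}\label{maincor}
Let $R$ be a local $\C$-algebra with $3$-special residue field $K$. Let $L$ be a cubic \'etale $K$-algebra, and let $B$ be an Azumaya $L$-algebra of degree three with $\Cor_{L/K}[B]=0$. Then $(L,B)$ is the reduction of a pair $(\tilde L,\tilde B)$ of the same kind over $R$ with $\Cor_{\tilde L/R}[\tilde B]=0$.
\end{main}

The proof of Theorem~\ref{maincor} has two steps. If $L=K^3$, we are given three algebras of degree three with split tensor product. They act on a twisted space of $3\times3\times3$ tensors. A general tensor is a line bundle on a plane cubic, and a rational $3$-torsion point of the Jacobian of this cubic gives compatible cyclic presentations of the three algebras. These presentations can be lifted. For general $L$, the reciprocity law of Rosset and Tate \cite{RT} writes the corestriction as a sum of three symbols. The point is that the six entries of these symbols can be varied independently, provided that $L$ varies among all cubic algebras and not only among cyclic ones. This is where we use the outer automorphism of $\e_6$.

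Section 1 contains the formal properties of the lifting problem. Section 2 is devoted to Theorem~\ref{maincor}, and Section 3 to the results on $E_6$. In Section 4 we prove Theorem~\ref{mainrat}(ii) and record the easy cases for $E_7$ and $E_8$. Section 5 describes what is left open.

\section{Lifting torsors over local rings}

All rings and fields in this paper contain $\C$, and cohomology is \'etale cohomology. The letter $R$ denotes a local ring, with maximal ideal $\m$ and residue field $K$. In this section $G$ is any complex linear algebraic group. The results are variants of standard arguments (see \cite{SalRetract, MerVersal, GarMem}).

\subsection{The lifting property and rationality}

\begin{defn}
The group $G$ has \textsl{property $(L_p)$} if the map $H^1(R,G)\to H^1(K,G)$ is surjective whenever $K$ is $p$-special.
\end{defn}

Thus Theorem~\ref{mainlift} says that $\Aut\e_6$ has property $(L_p)$ for all $p$.

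\begin{proposition}\label{retract}
Suppose that $G$ has property $(L_p)$, and let $V$ be a generically free representation of $G$. Then $\C(V)^G$ is $p$-retract rational.
\end{proposition}

\begin{proof}
Choose a dense $G$-stable open subset $V^0\subseteq V$ which is a $G$-torsor over a variety $X$, and put $Z=\C(X)=\C(V)^G$. Let $K$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $Z$. Write $K$ as a quotient of a polynomial ring over $\C$ in infinitely many variables, and let $R$ be the localization of this ring at the kernel.

The pullback $\xi$ of $V^0$ to $\Spec K$ lifts to a torsor $\tilde\xi$ over $R$. The equivariant map $\xi\to V$ is an element of the twisted vector space $V_\xi$. It lifts to an element of the free $R$-module $V_{\tilde\xi}$, in other words to an equivariant map $\tilde\xi\to V$. The preimage of $V^0$ is open and $G$-stable and contains the closed fiber, so it is all of $\tilde\xi$. Hence $\Spec K\to X$ extends to $\Spec R$.

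The ring $R$ is a filtered union of coordinate rings of open subsets of affine spaces. Thus $\Spec R\to X$ factors through such a subset $U$. The induced $K$-point of $U$ is defined over a finite extension of $Z$ contained in $K$, and the degree of such an extension is prime to $p$.
\end{proof}

\begin{proposition}\label{chow}
Let $Y$ be a smooth projective variety whose function field $Z$ is $p$-retract rational for every $p$. Then $\deg\colon CH_0(Y_F)\to\Z$ is an isomorphism for every $F$, and $H^i_{\rm nr}(Z/\C,\mathbb Q/\Z)=0$ for $i>0$.
\end{proposition}

\begin{proof}
Let $\eta\in Y(Z)$ be the generic point. Both conclusions hold as soon as $[\eta]=[y]$ in $CH_0(Y_Z)$ for some $y\in Y(\C)$ \cite[Theorem 2.11]{MerCycle}. Since $Y$ is unirational, $[y]$ does not depend on $y$. Given $p$, choose $\Spec Z'\to U\to Y$ as in the definition. The line joining the given $Z'$-point of $U$ to a complex point yields a morphism $\PP^1_{Z'}\to Y_{Z'}$. Hence $[\eta]-[y]$ vanishes over $Z'$, and so it is killed by $[Z':Z]$. As $p$ varies, these degrees have no common factor.
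\end{proof}

\subsection{Changing the group}

If a homomorphism $H\to G$ induces a surjection on $H^1(K,\cdot)$ for all $p$-special $K$, then property $(L_p)$ for $H$ clearly implies property $(L_p)$ for $G$.

\begin{lemma}\label{sylow}
Suppose that $G^0$ is reductive, with maximal torus $T$. Let $H\subseteq G$ be a closed subgroup containing the preimage of a Sylow $p$-subgroup of $N_G(T)/T$. If $H$ has property $(L_p)$, then so does $G$.
\end{lemma}

\begin{proof}
Every twisted form of $G^0$ over $K$ has a maximal torus defined over $K$. Hence every $G$-torsor reduces to $N_G(T)$. If $K$ is $p$-special, the induced homomorphism from the Galois group to $N_G(T)/T$ can be conjugated into the given Sylow subgroup. Thus the torsor reduces to $H$.
\end{proof}

\begin{lemma}\label{orbit}
Let $V$ be a representation of $G$ such that $\PP(V)$ contains an open orbit, with stabilizer $S$. Then $G$ has property $(L_p)$ if and only if $S$ does.
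\end{lemma}

\begin{proof}
The reductions to $S$ of a $G$-torsor $\xi$ over a local ring are the sections of $\xi/S$, which is an open subscheme of the projective space $\PP(V_\xi)$. Since $K$ is infinite, every $G$-torsor over $K$ reduces to $S$. This gives one implication. For the other, take an $S$-torsor over $K$ and lift the induced $G$-torsor to a torsor $\xi$ over $R$. The given reduction is a $K$-point of $\xi/S$. It lifts to an $R$-point of $\PP(V_\xi)$, which lies in $\xi/S$ because $R$ is local.
\end{proof}

\begin{lemma}\label{central}
Let $\mu_n\subseteq G$ be a central subgroup and let $\xi$ be a $G$-torsor over $K$. Suppose that some $G$-torsor over $R$ has the same image as $\xi$ in $H^1(K,G/\mu_n)$. Then $\xi$ lifts to $R$.
\end{lemma}

\begin{proof}
The fibers of $H^1(K,G)\to H^1(K,G/\mu_n)$ are the orbits of the group $H^1(K,\mu_n)=K^*/K^{*n}$, and $R^*\to K^*$ is surjective.
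\end{proof}

\section{Algebras of degree three and plane cubics}

Fix a primitive cube root of unity $\omega$. For units $x,y$ of a ring, let $(x,y)$ be the Azumaya algebra with generators $i,j$ and relations
$$i^3=x,\qquad j^3=y,\qquad ji=\omega ij.$$
We use the same notation for its Brauer class, written additively. This class is a cup product of Kummer classes. It is bimultiplicative and alternating, and $(x,1-x)=0$ if $x$ and $1-x$ are units. If $L/R$ is finite \'etale, $x\in R^*$ and $y\in L^*$, then $\Cor_{L/R}(x,y)=(x,N_{L/R}y)$. Since $-1$ is a cube, signs inside a symbol can be ignored.

By Wedderburn's theorem, every central simple algebra $B$ of degree three over a field is a symbol. Moreover, if $u\in B$ has reduced characteristic polynomial $X^3-a$ with $a\neq0$, then $u$ is conjugate to $\omega u$, and so $B\cong(a,b)$ for some $b$.

\subsection{Lifting a presentation}

The first lemma holds for any residue field. Its proof adapts Haile's proof of Wedderburn's theorem \cite{Haile}.

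\begin{lemma}\label{present}
Let $\tilde B$ be an Azumaya $R$-algebra of degree three, and suppose that $\tilde B\otimes_RK\cong(x,y)$. Then $\tilde B\cong(\tilde x,\tilde y)$ for some lifts $\tilde x,\tilde y\in R^*$ of $x,y$.
\end{lemma}

\begin{proof}
Let $i,j$ be the standard generators of $B=\tilde B\otimes_RK$, so that $B=K[i]\oplus K[i]j\oplus K[i]j^2$. For $s\in\C^*$, put
$$u=i+sj+\omega s^{-1}j^{-1}i^2.$$
The components of $1,u,u^2$ in $K[i]$ are $1$, $i$ and $(1+\omega+\omega^2)i^2=0$. As a Laurent polynomial in $s$, the element $u^2$ has leading term $s^2j^2$, so we may choose $s$ with $u^2\neq0$. Then $1,u,u^2$ are linearly independent, and
$$\Trd(i)=\Trd(iu)=\Trd(iu^2)=0,\qquad \Trd(i^{-1})=0,\qquad\Trd(i^{-1}u)=3.$$

Lift $u$ to $\tilde u\in\tilde B$. By the Cayley--Hamilton theorem, $F=R+R\tilde u+R\tilde u^2$ is a subalgebra. The map $\tilde B\to R^3$ given by $w\mapsto(\Trd(w\tilde u^k))_{0\leq k\leq2}$ is surjective, since it is surjective modulo $\m$. Hence $i$ lifts to an element $w$, necessarily a unit, with $\Trd(wF)=0$. Put
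$$c=\frac{\Trd(w^{-1})}{\Trd(w^{-1}\tilde u)}\in\m,\qquad g=1-c\tilde u,\qquad \tilde\imath=g^{-1}w.$$
Then $\tilde\imath$ lifts $i$. We have $\Trd(\tilde\imath)=0$ because $g^{-1}\in F$, and $\Trd(\tilde\imath^{-1})=\Trd(w^{-1}g)=0$ by the choice of $c$. The reduced characteristic polynomial of $\tilde\imath$ is therefore $X^3-\tilde x$, where $\tilde x$ lifts $x$.

Conjugation by $\tilde\imath$ has order three and decomposes $\tilde B$ into eigenspaces. Thus $j$ has a lift $\tilde\jmath$ with $\tilde\jmath\tilde\imath=\omega\tilde\imath\tilde\jmath$. By Nakayama's lemma, the nine elements $\tilde\imath^k\tilde\jmath^l$, $0\leq k,l\leq 2$, form a basis of $\tilde B$. Hence $\tilde y=\tilde\jmath^3$ is central and $\tilde B\cong(\tilde x,\tilde y)$.
\end{proof}

\subsection{The cubic attached to a tensor}

Let $V_1,V_2,V_3$ be three-dimensional vector spaces over an algebraically closed field. A tensor $t\in V_1\otimes V_2\otimes V_3$ defines a homomorphism
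$$\varphi\colon V_2^*\otimes\OO(-1)\to V_3\otimes\OO$$
on the plane $\PP(V_1^*)$. We call $t$ \textsl{nondegenerate} if $\det\varphi=0$ is a smooth cubic $C$. This is an open condition, and it is nonempty because
$$\det\begin{pmatrix}ax&bz&cy\\ cz&ay&bx\\ by&cx&az\end{pmatrix}=(a^3+b^3+c^3)xyz-abc(x^3+y^3+z^3).$$
The next lemma is part of the classical dictionary between tensors and line bundles on cubics \cite{Beauville, BH}.

\begin{lemma}\label{tensor}
Let $t$ be nondegenerate and let $S\subseteq\prod_kPGL(V_k)$ be the stabilizer of the line through $t$. Let $E\subseteq S$ be the subgroup of elements which act on $C$ as translations. Then $E\cong(\Z/3)^2$. Each of the three components of a nontrivial element of $E$ is represented by a matrix with eigenvalues $1,\omega,\omega^2$.
\end{lemma}

\begin{proof}
Since $C$ is smooth, $\varphi$ has rank two along $C$, and its cokernel $M$ is a line bundle on $C$. The exact sequence
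$$0\to V_2^*\otimes\OO(-1)\to V_3\otimes\OO\to M\to0$$
shows that $H^0(M)=V_3$ and $\deg M=3$. Thus $M$ embeds $C$ as a cubic in $\PP(V_3^*)$. The transpose of $\varphi$ similarly embeds $C$ in $\PP(V_2^*)$. All three plane embeddings are $S$-equivariant. In particular, $S$ acts faithfully on $C$.

A translation preserves the class of a line bundle of degree three if and only if its order divides three. So every element of $E$ is a translation of order dividing three. Conversely, let $\varepsilon$ be such a translation. As $\varepsilon^*\OO_C(1)\cong\OO_C(1)$, it extends to $\PP(V_1^*)$. An isomorphism $\varepsilon^*M\cong M$ acts on $H^0(M)=V_3$, and hence on the kernel of the evaluation map $V_3\otimes\OO\to M$. The resulting automorphisms of $V_1,V_2,V_3$ preserve the line through $t$. This proves that $E\cong(\Z/3)^2$.

Finally, a nontrivial translation has no fixed point on $C$, so it cannot fix a line pointwise in any of the three planes. Each of its components therefore has order three and three distinct eigenvalues.
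\end{proof}

We now apply this to twisted tensors. For the relation between $3$-torsion and cyclic presentations of a single algebra, compare \cite{SalGenus}.

\begin{proposition}\label{slots}
Let $K$ be $3$-special, and let $B_1,B_2,B_3$ be central simple $K$-algebras of degree three whose tensor product is split. Then there are presentations $B_k\cong(a_k,b_k)$ with $a_1a_2a_3=1$.
\end{proposition}

\begin{proof}
Write $B_1\otimes B_2\otimes B_3=\End_K(W)$. Over an algebraic closure $\bar K$, choose identifications $B_k\otimes\bar K=\End V_k$ and an isomorphism of modules $W\otimes\bar K\cong V_1\otimes V_2\otimes V_3$. Since $K$ is infinite, $W$ contains a nondegenerate tensor $t$.

An element of the Galois group acts on $\End V_k$ through a semilinear automorphism of $V_k$. Its action on $W\otimes\bar K$ is, up to a scalar, the tensor product of these three automorphisms. As it fixes $t$, it preserves $C$, $S$ and $E$. A pro-$3$ group acting on the eight nontrivial elements of $E$ has a fixed point. By Hilbert's Theorem 90, this fixed point is represented by elements $u_k\in B_k^*$.

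By Lemma~\ref{tensor}, the reduced characteristic polynomial of $u_k$ is $X^3-a_k$ for some $a_k\in K^*$. Hence $B_k\cong(a_k,b_k)$. We have $(u_1\otimes u_2\otimes u_3)t=mt$ with $m\in K^*$, and so $a_1a_2a_3=m^3$. Replacing $u_3$ by $u_3/m$ completes the proof.
\end{proof}

\subsection{Relations among three symbols}

\begin{proposition}\label{three}
Let $K$ be $3$-special, and suppose that $\sum_{k=1}^3(x_k,y_k)=0$ in $\Br K$. Then there are lifts $\tilde x_k,\tilde y_k\in R^*$ such that $\sum_{k=1}^3(\tilde x_k,\tilde y_k)=0$ in $\Br R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{slots}, $(x_k,y_k)\cong(a_k,b_k)$ with $a_1a_2a_3=1$. Put $u=b_1/b_3$ and $v=b_3/b_2$. The relation now says that $(a_1,u)\cong(a_2,v)$. Choose arbitrary lifts $\tilde a_1,\tilde u,\tilde b_3$. By Lemma~\ref{present}, there are lifts $\tilde a_2,\tilde v$ with $(\tilde a_1,\tilde u)\cong(\tilde a_2,\tilde v)$. The three algebras
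$$(\tilde a_1,\tilde u\tilde b_3),\qquad(\tilde a_2,\tilde v^{-1}\tilde b_3),\qquad(\tilde a_1^{-1}\tilde a_2^{-1},\tilde b_3)$$
lift the algebras $(x_k,y_k)$, and the sum of their classes is $(\tilde a_1,\tilde u)-(\tilde a_2,\tilde v)=0$. Now apply Lemma~\ref{present} to each of them.
\end{proof}

\subsection{Proof of Theorem~\ref{maincor}}

We need the following case of the reciprocity law of \cite{RT}, over a local ring.

\begin{lemma}\label{recip}
Let $f\in R[X]$ be a monic separable cubic, let $L=R[X]/(f)$, and let $a\in L$ be the class of $X$. Let $\alpha,\beta,\gamma\in R^*$, and suppose that $f(0)$, $f(\alpha)$ and $f(\beta)$ are units. Put $b=\gamma(a-\alpha)/(a-\beta)$. Then
\begin{equation*}
\Cor_{L/R}(a,b)=(f(0),\gamma\alpha/\beta)+(\alpha,f(\alpha))+(f(\beta),\beta).\tag{$*$}
\end{equation*}
\end{lemma}

\begin{proof}
The norm of $a-c$ is $-f(c)$ for $c\in R$, so that $a$, $a-\alpha$ and $a-\beta$ are units. Expanding the relation $(a/\alpha,1-a/\alpha)=0$ gives $(a,a-\alpha)=(a,\alpha)+(\alpha,a-\alpha)$. The same holds for $\beta$. Hence
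$$(a,b)=(a,\gamma\alpha/\beta)+(\alpha,a-\alpha)-(\beta,a-\beta),$$
and the projection formula gives $(*)$.
\end{proof}

Now let $(L,B)$ be as in Theorem~\ref{maincor}, and write $B=(a,b)$ with $a,b\in L^*$. Let $a_k$ and $b_k$, $k=1,2,3$, be the images of $a$ and $b$ under the three $K$-homomorphisms $L\to\bar K$. We impose the following conditions: the $a_k$ are distinct, the $b_k$ are distinct, and the unique M\"obius transformation $h$ with $h(a_k)=b_k$ for all $k$ takes neither $0$ nor $\infty$ into $\{0,\infty\}$. These are nonempty open conditions on $(a,b)$. Since the cubes are Zariski dense in $L^*$, we can meet them by multiplying $a$ and $b$ by cubes.

By uniqueness, $h$ is defined over $K$. Thus $b=\gamma(a-\alpha)/(a-\beta)$, where $\alpha,\beta,\gamma\in K^*$ and $\alpha\neq\beta$. Moreover $L=K[X]/(f)$, where $f$ is the characteristic polynomial of $a$, and $f$ does not vanish at $0$, $\alpha$ or $\beta$. By hypothesis, the right-hand side of $(*)$ is zero in $\Br K$. Proposition~\ref{three} provides lifts $\tilde x_1,\tilde y_1,\dots,\tilde x_3,\tilde y_3$ of its six entries, taken in the order written, with $\sum_k(\tilde x_k,\tilde y_k)=0$. Put
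$$\tilde\alpha=\tilde x_2,\qquad\tilde\beta=\tilde y_3,\qquad\tilde\gamma=\tilde y_1\tilde\beta/\tilde\alpha.$$
The pairwise differences of $0,\tilde\alpha,\tilde\beta$ are units. Hence there is a unique monic cubic $\tilde f\in R[X]$ with
$$\tilde f(0)=\tilde x_1,\qquad\tilde f(\tilde\alpha)=\tilde y_2,\qquad\tilde f(\tilde\beta)=\tilde x_3.$$
It reduces to $f$, and in particular it is separable. Let $\tilde L=R[X]/(\tilde f)$, let $\tilde a$ be the class of $X$, and put
$$\tilde B=\bigl(\tilde a,\ \tilde\gamma(\tilde a-\tilde\alpha)/(\tilde a-\tilde\beta)\bigr).$$
Then $(\tilde L,\tilde B)$ lifts $(L,B)$, and $\Cor_{\tilde L/R}[\tilde B]=0$ by Lemma~\ref{recip}. \qed

\section{Forms of $E_6$ and the proof of the main theorem}

In this section $G=\Aut\e_6$, and $T$ is a maximal torus of $G$. The torus $T$ is its own centralizer. The group $N_G(T)/T$ is the automorphism group of the root system, and has order $2^8\cdot3^4\cdot5$.

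\subsection{The prime three}

The Lie algebra $\e_6$ has a subalgebra $\mathfrak h=\mathfrak{sl}_3^{\oplus3}$ containing the Lie algebra of $T$. For a suitable identification of the three factors,
$$\e_6=\mathfrak h\oplus U\oplus U^*,\qquad U=\C^3\otimes\C^3\otimes\C^3.$$
The corresponding connected subgroup of $G$ is $H^0=SL_3^3/A$, where $A$ is the kernel of the product map $\mu_3^3\to\mu_3$. Its center is $\mu_3$. The decomposition shows that the permutations of the three factors preserve the root system of $\e_6$. Let $H$ be the group generated by $H^0$ and the elements of $N_G(T)$ which induce these permutations.

\begin{lemma}
The group $H$ is isomorphic to $H^0\rtimes S_3$, where $S_3$ permutes the factors.
\end{lemma}

\begin{proof}
An element of $N_G(T)$ inducing a permutation acts on $\mathfrak h$ as the corresponding permutation of the factors, up to an element of $T$. Thus the image of $H$ in $\Aut\mathfrak h$ is $PGL_3^3\rtimes S_3$. The kernel centralizes $T$, hence lies in $T$, and so it is the center $\mu_3$ of $H^0$. Permutations of the factors act trivially on $\mu_3=\mu_3^3/A$. The preimage of $S_3$ in $H$ is therefore a central extension of $S_3$ by $\mu_3$. It splits because $H^2(S_3,\Z/3)=0$.
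\end{proof}

\begin{proposition}\label{atthree}
The group $G$ has property $(L_3)$.
\end{proposition}

\begin{proof}
The group $N_H(T)/T$ has order $6^4$, so it contains a Sylow $3$-subgroup of $N_G(T)/T$. By Lemma~\ref{sylow}, it suffices to treat $H$.

Over a local ring, a torsor under $H/\mu_3=PGL_3^3\rtimes S_3$ is a pair $(L,B)$, where $L$ is a cubic \'etale algebra and $B$ is an Azumaya $L$-algebra of degree three. Twisting by the $S_3$-torsor of $L$, and writing $\Pi_L$ for Weil restriction, we obtain a diagram
$$\begin{CD}
1@>>>\Pi_L\mu_3@>>>\Pi_LSL_3@>>>\Pi_LPGL_3@>>>1\\
@.@V{N}VV@VVV@|@.\\
1@>>>\mu_3@>>>H^0_L@>>>\Pi_LPGL_3@>>>1.
\end{CD}$$
The norm $N$ induces the corestriction on $H^2$, and over a local ring $H^2(\mu_3)$ injects into $H^2(\mathbb G_m)$. Thus $(L,B)$ comes from an $H$-torsor if and only if $\Cor[B]=0$.

Let $\xi$ be an $H$-torsor over a $3$-special field $K$. By Theorem~\ref{maincor}, its image $(L,B)$ lifts to a pair over $R$ which comes from an $H$-torsor. By Lemma~\ref{central}, $\xi$ lifts to $R$.
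\end{proof}

\subsection{The prime two}

Here we pass through the simply connected group $E_7$. We use two known facts about minuscule representations.
\begin{enumerate}
\item[(a)] The group $E_7$ has an open orbit in the projective space of its $56$-dimensional representation. The identity component of the stabilizer $J$ is simply connected of type $E_6$, and some element of $J$ induces an outer automorphism of it \cite[Example 3.5]{GarRost}.
\item[(b)] The group $Spin_{12}$ has an open orbit in the projective space of the half-spin representation $\bigwedge^{\rm even}\C^6$. The stabilizer is $SL_6\rtimes\mu_4$, where a generator $n$ of $\mu_4$ acts by $g\mapsto{}^tg^{-1}$ (see \cite{Igusa} and \cite[Part III]{GarMem}).
\end{enumerate}

The group $E_7$ contains a subgroup $H_2=(Spin_{12}\times SL_2)/\mu_2$ of maximal rank. It acts on a half-spin representation, with $SL_2$ acting trivially. The kernel of this representation in $Spin_{12}$ is generated by $-1\in SL_6$. By (b), the group $H_2$ has an open orbit in $\PP^{31}$ with stabilizer
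$$S=\bigl((SL_6\times SL_2)/\mu_2\bigr)\rtimes\mu_4.$$

Write $M_6(\C)=M_3(M_2(\C))$, and let $*$ denote the conjugate transpose with respect to the canonical involution of the quaternion algebra $M_2(\C)$. The map $h\mapsto(1\otimes h,h)$ embeds $PGL_2$ in $S$. Let
$$n'=\left(1\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right)n.$$
Then $n'$ has order four, acts on $SL_6$ by $g\mapsto(g^*)^{-1}$, and commutes with $PGL_2$. Hence
$$S=SL_6\rtimes(PGL_2\times\mu_4).$$

\begin{lemma}\label{unitary}
For every $R$, the map $H^1(R,S)\to H^1(K,S)$ is surjective.
\end{lemma}

\begin{proof}
Over a local ring, a torsor under $PGL_2\times\mu_4$ is given by a quaternion algebra $Q$ and a unit $d$. Let $\Delta$ be the quadratic algebra obtained by adjoining $\sqrt d$. Give $Q_\Delta=Q\otimes\Delta$ the tensor product of the two canonical involutions, and let $\tau$ denote both this involution and the conjugate transpose on $M_3(Q_\Delta)$. The corresponding twist of $SL_6$ is $SU(M_3(Q_\Delta),\tau)$. A pair $(s,z)$, with $s=\tau(s)$ invertible, $z\in\Delta^*$ and $\Nrd s=z\bar z$, defines the torsor
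$$\{g: g\tau(g)=s,\ \Nrd g=z\}$$
under this group. Over a field every torsor arises in this way, and $(s,z)$ can be replaced by $(gs\tau(g),z\Nrd g)$ for any invertible $g$ \cite[\S29]{KMRT}. Thus every $S$-torsor over $K$ comes from a quadruple $(Q,d,s,z)$, and it suffices to lift the quadruple.

By orthogonalization, we may assume that $s$ is diagonal. Its entries $s_1,s_2,s_3$ lie in the four-dimensional space $V$ of $\tau$-symmetric elements of $Q_\Delta$. Let $q$ be the restriction of the reduced norm to $V$. If $Q$ has standard generators with squares $a$ and $b$, then $V$ has an orthogonal basis, beginning with $s_0=1$, in which $q=\langle1,-da,-db,dab\rangle$. Writing $z=z_0+z_1\sqrt d$, the condition on $(s,z)$ is
$$q(s_1)q(s_2)q(s_3)=z_0^2-dz_1^2.$$

Let $\Gamma=(\Gamma_{kl})_{0\leq k,l\leq3}$ be the Gram matrix of $s_0,\dots,s_3$, normalized by $\Gamma_{kk}=q(s_k)$, and let $m$ be the cofactor of $\Gamma_{11}$. We claim that we may assume that
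$$\det\Gamma\neq0,\qquad \kappa=\Gamma_{22}\Gamma_{33}+dz_1^2\,m/\det\Gamma\neq0.$$
Indeed, for $k=1,2,3$ we may replace $s_k$ by $g_ks_k\tau(g_k)$ with $g_k\in SL_1(Q_\Delta)$. The $K$-points of this group are dense. Over $\bar K$ it becomes $SL_2\times SL_2$, which is transitive on each nonzero level set of $q$. So it is enough to meet the two conditions over $\bar K$ with the given diagonal entries. Take all off-diagonal entries to be zero except $\Gamma_{01}=\Gamma_{10}=c$. Then $m/\det\Gamma=1/(\Gamma_{11}-c^2)$, and a general $c$ will do.

Write $\det\Gamma=d\rho^2$ and put $w=z_1/\rho$. The condition on $(s,z)$ becomes
\begin{equation*}
\Gamma_{11}\Gamma_{22}\Gamma_{33}+w^2\det\Gamma=z_0^2.\tag{$**$}
\end{equation*}
This equation is linear in $\Gamma_{11}$, with coefficient $\kappa$. Lift $z_0$, $w$ and the entries of the symmetric matrix $\Gamma$ other than $\Gamma_{11}$ arbitrarily, keeping $\Gamma_{00}=1$. Then solve $(**)$ over $R$ for a lift of $\Gamma_{11}$.

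The resulting matrix $\tilde\Gamma$ defines a quadratic module $(\tilde V,\tilde q)$ with basis $\tilde s_0,\dots,\tilde s_3$. Lift the orthogonal basis of $V$ to an orthogonal basis of $\tilde V$ beginning with $\tilde s_0$, in which $\tilde q=\langle1,c_1,c_2,c_3\rangle$. The units
$$\tilde d=c_1c_2/c_3,\qquad\tilde a=-c_1/\tilde d,\qquad\tilde b=-c_2/\tilde d$$
lift $d,a,b$, and $\tilde q=\langle1,-\tilde d\tilde a,-\tilde d\tilde b,\tilde d\tilde a\tilde b\rangle$. They define lifts $\tilde Q$ and $\tilde\Delta$, and $(\tilde V,\tilde q)$ is identified with the module of symmetric elements of $\tilde Q_{\tilde\Delta}$, compatibly with reduction. Moreover $\det\tilde\Gamma=\tilde d\tilde\rho^2$ for a lift $\tilde\rho$ of $\rho$. By $(**)$, the matrix $\operatorname{diag}(\tilde s_1,\tilde s_2,\tilde s_3)$ and the element $\tilde z_0+\tilde w\tilde\rho\sqrt{\tilde d}$ complete the required quadruple.
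\end{proof}

\begin{proposition}\label{attwo}
The group $G$ has property $(L_2)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{unitary} and \ref{orbit}, $H_2$ has property $(L_2)$. Its Weyl group has index $63$ in that of $E_7$, so $E_7$ has the property by Lemma~\ref{sylow}. By (a) and Lemma~\ref{orbit}, so does $J$. The adjoint action gives a homomorphism $J\to G$. It remains to show that $H^1(K,J)\to H^1(K,G)$ is surjective when $K$ is $2$-special.

Every component of $J$ contains an element of finite order. Hence $J$ contains a cyclic $2$-group which maps onto $G/G^0=\Z/2$. Let $\xi$ be a $G$-torsor over $K$. By Kummer theory, there is a torsor $\eta$ under this cyclic group with the same image as $\xi$ in $H^1(K,\Z/2)$. After twisting by $\eta$, the class $\xi$ comes from $H^1(K,G^0_\eta)$. The isogeny $J^0_\eta\to G^0_\eta$ has kernel of order three, and the second cohomology of this kernel vanishes since $K$ is $2$-special. Thus $\xi$ comes from $H^1(K,J^0_\eta)$, and hence from a $J$-torsor.
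\end{proof}

\subsection{Conclusion of the proof}

The remaining primes are covered by the following observation.

\begin{lemma}\label{large}
Let $\g$ be a simple Lie algebra, and let $p\geq5$ be a prime which does not divide the order of the fundamental group of its adjoint group. Suppose that either $p$ does not divide the order of the Weyl group, or $p$ divides it exactly once and the Dynkin diagram contains $A_{p-1}$. Then $\Aut\g$ has property $(L_p)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sylow} to a maximal torus in the first case, and to a Levi subgroup of type $A_{p-1}$ in the second. This Levi subgroup is an extension of a torus by $SL_p$. In both cases, all torsors under the subgroup over a field are trivial.
\end{proof}

The lemma applies to $\e_6$ for all $p\geq5$. Together with Propositions~\ref{atthree} and \ref{attwo}, it proves Theorem~\ref{mainlift}. Theorem~\ref{mainrat}(i) now follows from Proposition~\ref{retract}, and Theorem~\ref{mainchow} from Proposition~\ref{chow}. \qed

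\section{The other exceptional types}

\subsection{A lemma on six weights}

We use three standard tools; see \cite{CTS} for the first two and \cite{Miyata} for the third.
\begin{enumerate}
\item[(1)] \textsl{The slice lemma.} Let $V$ be a representation of a group $H$, and let $V\dashrightarrow H/N$ be an equivariant rational map whose fiber over the base point is open in a subspace $V_0$. Then $\C(V\oplus W)^H=\C(V_0\oplus W)^N$ for every representation $W$.
\item[(2)] \textsl{The no-name lemma.} If $H$ acts generically freely on $X$, then $\C(X\times W)^H$ and $\C(X\times\PP(W))^H$ are purely transcendental over $\C(X)^H$.
\item[(3)] \textsl{Miyata's lemma.} If a finite group $D$ acts on $F(t)$, preserving $F$ and $Ft$, then $F(t)^D$ is purely transcendental over $F^D$.
\end{enumerate}

\begin{lemma}\label{six}
Let $N$ be a group whose identity component is a two-dimensional torus $T$, and let $U$ be a six-dimensional representation of $N$. Suppose that the weights of $U$ form a root system of type $A_2$ which generates the character group of $T$. Suppose also that $D=N/T$ maps isomorphically onto the automorphism group of this root system. Then $N$ acts generically freely on $U$, and $\C(U)^N$ is purely transcendental over $\C$.
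\end{lemma}

\begin{proof}
Choose coordinates $x_k,y_k$, $k=1,2,3$, of weights $\epsilon_k,-\epsilon_k$, where $\sum\epsilon_k=0$. The ring of $T$-invariants is generated by $p_k=x_ky_k$, $c=x_1x_2x_3$ and $c'=y_1y_2y_3$, with the relation $cc'=p_1p_2p_3$. An element of $D$ which fixes all of these preserves each pair $\{\pm\epsilon_k\}$ and the set $\{\epsilon_1,\epsilon_2,\epsilon_3\}$, so it is trivial. Since $T$ acts generically freely, so does $N$.

The quotient by $T$ is a cubic hypersurface in a representation $P\oplus P'$ of $D$, where $\dim P=3$ and $\dim P'=2$. The origin is a double point, and projection from it is an equivariant birational map onto $\PP(P\oplus P')$. As $D$ is dihedral, $P$ is the sum of a character and a two-dimensional representation $P''$. By two applications of (3), $\C(U)^N$ is purely transcendental over the function field of $(\PP(P'')\times\PP(P'))/D$. This is a unirational complex surface, and hence is rational.
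\end{proof}

\subsection{The case of $G_2$}

Let $N$ be the normalizer of a maximal torus with Lie algebra $\mathfrak t$. By (1), $Z(\g_2)=\C(\mathfrak t\oplus\g_2)^N$. The sum $U$ of the short root spaces is a direct summand of this representation of $N$, and it satisfies the hypotheses of Lemma~\ref{six}. By (2), $Z(\g_2)$ is purely transcendental over $\C$.

\subsection{The case of $F_4$}

Write $\mathfrak f_4=\mathfrak{so}_8\oplus U$, where $U$ is the sum of the short root spaces. Let $H$ be the normalizer of $\mathfrak{so}_8$ in $F_4$. It has identity component $Spin_8$ and contains the normalizer of the maximal torus $T$. Applying (1) to the first summand, once for $F_4$ and once for $H$, gives
$$Z(\mathfrak f_4)=\C(\mathfrak t\oplus\mathfrak f_4)^{N(T)}=\C(\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus U)^H.$$

The space $U$ is the sum of the three eight-dimensional representations of $Spin_8$. Choosing general vectors in them one after another, we find the stabilizers $Spin_7$, $G_2$ and $SL_3$. The last is conjugate to the subgroup attached to a subsystem $A_2$ of long roots. Fix this subgroup, let $N$ be its normalizer in $H$, and put $U_0=U^{SL_3}$. Applying (1) to the map which sends a general point of $U$ to its stabilizer in $Spin_8$, we obtain
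$$Z(\mathfrak f_4)=\C(\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus U_0)^N.$$

The space $U_0$ is the sum of the root spaces for the six short roots orthogonal to the given $A_2$. These roots generate the lattice of characters of $T$ which are trivial on $T\cap SL_3$. The identity component of $N$ is $SL_3\cdot T$. The Weyl group permutes the $16$ subsystems $A_2$ of long roots transitively, so $N$ has $1152/(16\cdot6)=12$ components. They induce $-1$ and the reflections in the six short roots. Hence Lemma~\ref{six} applies to the action of $\bar N=N/SL_3$ on $U_0$.

As a representation of $SL_3$,
$$\mathfrak{so}_8=\mathfrak{sl}_3\oplus\C^2\oplus Y,\qquad Y=(\C^3)^{\oplus3}\oplus((\C^3)^*)^{\oplus3},$$
and the three summands are stable under $N$. The group $SL_3$ acts generically freely on $Y$. Its invariants are generated by the $3\times3$ matrix $X$ of pairings and two determinants $\delta,\delta'$, with the single relation $\delta\delta'=\det X$. The group $\bar N$ acts linearly on these eleven generators, since they span the invariants of degrees two and three. Again we have a cubic hypersurface with a double point at the origin, and it is $\bar N$-equivariantly birational to the projective space of an eleven-dimensional representation.

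By (2), $\C(U_0\oplus Y)^N$ is purely transcendental over $\C(U_0)^{\bar N}$, and hence over $\C$. Since $N$ acts generically freely on $U_0\oplus Y$, a last application of (2) shows that $Z(\mathfrak f_4)$ is purely transcendental over $\C$. This completes the proof of Theorem~\ref{mainrat}. \qed

\subsection{The cases of $E_7$ and $E_8$}

For completeness, we record what the known reductions of structure group \cite{GarMem} give in the two remaining types.

\begin{proposition}
The field $Z(\e_7)$ is $p$-retract rational for $p\geq3$, and $Z(\e_8)$ is $p$-retract rational for $p\geq5$.
\end{proposition}

\begin{proof}
By Proposition~\ref{retract} and Lemma~\ref{large}, we need only prove $(L_3)$ for $\Aut\e_7$ and $(L_5)$ for $E_8$. Consider a group $(SL_p\times SL_p)/\mu_p$, where $\mu_p$ injects into both factors. A torsor under its adjoint group comes from the group itself if and only if the two corresponding algebras of degree $p$ satisfy $[B']=k[B]$, for a fixed integer $k$ prime to $p$. Over a $p$-special field, $B$ is a symbol $(x,y)_p$ of degree $p$, and $B'\cong(x^k,y)_p$. Lifting $x$ and $y$ and using Lemma~\ref{central}, we see that the group has property $(L_p)$.

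By Lemma~\ref{sylow}, applied to the subsystems $A_4+A_4$ and $A_2+A_2$, it follows that $E_8$ has property $(L_5)$ and $F_4$ has property $(L_3)$. The simply connected group $E_6$ has an open orbit in $\PP^{26}$ with stabilizer $F_4\times\mu_3$, so it has property $(L_3)$ by Lemma~\ref{orbit}. A Levi subgroup of type $E_6$ in $\Aut\e_7$ is an extension of $\mathbb G_m$ by this group, so its torsors over a field reduce to $E_6$. Lemma~\ref{sylow} applies to this Levi subgroup and finishes the proof.
\end{proof}

\section{Further questions}

For exceptional $\g$, the $p$-retract rationality of $Z(\g)$ is now established except for the pairs $(E_7,2)$, $(E_8,2)$ and $(E_8,3)$. In these cases the subgroups of types $7A_1$, $8A_1$ and $4A_2$ lead to several simultaneous relations among algebras of degree $p$, whereas the method of Section 2 lifts a single relation.

Two questions also remain for $E_6$. The first is whether $Z(\e_6)$ is retract rational, or equivalently whether Theorem~\ref{mainlift} holds for all residue fields. The second concerns the connected adjoint group. A cubic field extension of a $3$-special field is cyclic, but the lift $\tilde L$ constructed in Section 2 need not be. Accordingly, our lift of an inner form of $\e_6$ may be an outer form. If $\tilde L$ could always be chosen cyclic, the proof of Proposition~\ref{atthree} would give property $(L_3)$ for the connected adjoint group as well.

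\end{document}
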